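\documentclass{amsart}

\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\fin}{\mathrm{Fin}}
\newcommand{\nwd}{\mathrm{nwd}}
\newcommand{\bS}{\mathbf{\Sigma}}
\newcommand{\bP}{\mathbf{\Pi}}
\newcommand{\zero}{\mathbf{0}}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title{Borel nodec spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


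\begin{abstract}
S. Todor\v{c}evi\'{c} and C. Uzc\'{a}tegui in 2014 constructed a countable crowded regular space with an analytic topology which is nodec, i.e., in which all nowhere dense sets are closed. R. de la Vega, J. Murgas and C. Uzc\'{a}tegui asked whether a space of this kind can be selectively separable and whether it can have the property $q^+$.

We answer both questions positively by constructing a countable crowded homogeneous regular nodec space which has a countable $\pi$-base and a $\bP^0_4$ topology. This Borel class is optimal: no crowded Hausdorff nodec topology on a countable set is $\bS^0_4$. Moreover, we show that all four Boolean combinations of selective separability and $q^+$ occur among crowded regular nodec spaces with Borel topologies.
\end{abstract}

\maketitle

\section{Introduction}

As in the work of S. Todor\v{c}evi\'{c} and C. Uzc\'{a}tegui \cite{TU1}, a topology on a countable set $X$ is called analytic (Borel, $\bP^0_4$, etc.) if it is such as a subset of the Cantor space $\Pow(X)$. A space is crowded if it is nonempty and has no isolated points, and it is nodec if each of its nowhere dense subsets is closed. We are interested in two further properties of a countable space $X$:
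\begin{itemize}
\item $X$ is selectively separable (a notion due to M. Scheepers \cite{Sch}) if for each sequence $(D_n)_{n\in\omega}$ of dense sets there are finite sets $F_n\subseteq D_n$ such that $\bigcup_{n\in\omega}F_n$ is dense;
\item $X$ is $q^+$ if, whenever $x\in\overline{A}\setminus A$ and $A$ is partitioned into finite sets, there is a selector $S$ with $x\in\overline{S}$ (a selector is a subset of $A$ having at most one point in each piece).
\end{itemize}

The best known crowded regular nodec spaces are the maximal spaces of E. K. van Douwen \cite{vD2}. It is independent of ZFC whether a countable regular maximal space can be selectively separable (see \cite{BD} and \cite{RZ}). Under Martin's Axiom for countable posets, R. de la Vega, J. Murgas and C. Uzc\'{a}tegui \cite{VMU} obtained regular maximal spaces with every Boolean combination of selective separability and $q^+$.

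Maximal topologies are never analytic \cite{TU2}. Nevertheless, in the same paper S. Todor\v{c}evi\'{c} and C. Uzc\'{a}tegui found a crowded regular nodec space with an analytic topology. J. Murgas and C. Uzc\'{a}tegui \cite{MU} developed this method and obtained such spaces which are neither selectively separable nor $q^+$. The following problem was left open.

\begin{question}[{\cite[Section 1 and Subsection 2.1]{MU}, \cite{VMU}}]
\label{question}
Is there a countable crowded regular nodec space with an analytic topology which is selectively separable? Is there one which is $q^+$? Is there one with both properties?
\end{question}

The difficulty lies in regularity. If one simply declares all nowhere dense sets of rationals to be closed, as in O. Nj\aa stad's paper \cite{Nj}, the resulting topology is Borel, nodec, selectively separable and $q^+$, but it is not regular (see \cite[Subsection 2.1]{MU}).

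We answer all parts of Question \ref{question} positively. Our example has a countable $\pi$-base, which is much stronger than selective separability, and it is homogeneous. Its topology is not only analytic but $\bP^0_4$, and we prove that this is the least possible complexity of a crowded nodec topology, even if regularity is weakened to the Hausdorff property. We also realize the other three combinations of selective separability and $q^+$ by Borel topologies. Thus, for nodec spaces, the conclusion of the above theorem from \cite{VMU} holds in ZFC and has Borel witnesses.

Two earlier ideas are used in the constructions. The main example relies on linked families of sets avoiding nowhere dense sets, the tool with which E. K. van Douwen \cite{vD1} and S. B. Chae and J. H. Smith \cite{CS} produced remote points. The other examples are obtained, as in \cite{TU2}, by changing the subbasic sets of a function space on small sets coded by their indices.

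Section 2 fixes the notation and lists the classical theorems that we apply. In Section 3 we define the main example and compute the class of its topology (Theorems \ref{main} and \ref{upper}). The matching lower bound (Theorem \ref{lower}) is the subject of Section 4. The remaining combinations of the two properties are treated in Section 5 (Theorem \ref{all}).

\section{Preliminaries}

\subsection{Basic notions}

Regular spaces are assumed to be $T_1$. A $\pi$-base is a family of nonempty open sets such that each nonempty open set contains one of them. By $\nwd(X)$ we denote the family of nowhere dense subsets of $X$. In a crowded $T_1$ space all nonempty open sets are infinite and all finite sets are nowhere dense.

An ideal on a countable set $X$ is a family $\J\subseteq\Pow(X)$ which is closed under subsets and finite unions, contains the finite sets and does not contain $X$. If $x$ is a non-isolated point of a $T_1$ space $X$, then
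$$\I_x=\{A\subseteq X:\ x\notin\overline{A\setminus\{x\}}\}$$
is an ideal.

\subsection{Descriptive set theory}

Let $\Gamma$ be a Borel class. A subset $B$ of a Polish space is $\Gamma$-hard if every $\Gamma$ subset of a zero-dimensional Polish space is a continuous preimage of $B$. If in addition $B\in\Gamma$, then $B$ is $\Gamma$-complete. A $\bP^0_4$-hard set is not $\bS^0_4$. We will use the following theorems.
\begin{itemize}
\item (Souslin, \cite[14.11]{Ke}) A set which is both analytic and coanalytic is Borel.
\item (Lusin and Novikov, \cite[18.10]{Ke}) If $Z,Z'$ are standard Borel spaces and $R\subseteq Z\times Z'$ is a Borel set with all sections $R_z$, $z\in Z$, countable, then the projection of $R$ to $Z$ is Borel.
\item (Wadge, \cite[22.10]{Ke}) A $\bS^0_3$ subset of a zero-dimensional Polish space which is not $\bP^0_3$ is $\bS^0_3$-complete.
\item (Jalali-Naini and Talagrand, \cite[Th\'{e}or\`{e}me 21]{Ta}) If an ideal $\J$ on $\omega$ has the Baire property (in particular, if it is analytic), then $\omega$ can be partitioned into nonempty finite intervals so that no member of $\J$ contains infinitely many of them.
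\end{itemize}

\subsection{The group of eventually zero sequences}

Let $Q$ be the set of all eventually zero sequences in $2^\omega$. It is a group under coordinatewise addition modulo $2$, with neutral element $\zero$. If $w$ is a function from a finite subset of $\omega$ to $2$, we write
$$[w]=\{x\in Q:\ w\subseteq x\}.$$
The sets $[s]$ for $s\in 2^{<\omega}$ will be called cylinders. They form a base of the usual crowded metrizable topology $\rho$ on $Q$. Each translation of $Q$ permutes the cylinders, and $[t]\subseteq[s]$ holds exactly when $s\subseteq t$. We put
$$U_n=\{x\in Q:\ x(n)=1\text{ and }x(i)=0\text{ for all }i<n\}.$$
The cylinders $U_n$ partition $Q\setminus\{\zero\}$, and the sets $Q\setminus\bigcup_{n<m}U_n$, for $m\in\omega$, form a local base of $\rho$ at $\zero$.

\section{The example}

In this section we answer Question \ref{question}. For nonempty finite sets $I,J\subseteq\omega$ we write $I<J$ if $\max I<\min J$.

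\begin{definition}
\label{maindef}
For $n\in\omega$ let $\LL_n$ be the family of all sets $[w_0]\cup\ldots\cup[w_n]$, where $w_i:I_i\to 2$ for some nonempty finite intervals $\{n\}<I_0<\ldots<I_n$. For $A\subseteq Q$ put
$$\varphi_n(A)=\min\left\{k\in\omega:\ \exists_{L_1,\ldots,L_k\in\LL_n}\ A\cap U_n\cap L_1\cap\ldots\cap L_k=\emptyset\right\},$$
where $\min\emptyset=\infty$ (so $\varphi_n(A)=0$ means that $A\cap U_n=\emptyset$). Finally, let
$$\I=\left\{A\subseteq Q:\ \exists_{k\in\omega}\ \forall_{n\geq k}\ \varphi_n(A)\leq k\right\},$$
$$\tau=\left\{V\subseteq Q:\ \forall_{x\in V}\ x+(Q\setminus V)\in\I\right\}.$$
\end{definition}

Each $\LL_n$ is a countable family of $\rho$-clopen sets. The first lemma is an explicit form, for the space $Q$, of the combinatorial fact behind the constructions of remote points in \cite{vD1} and \cite{CS}.

\begin{lemma}
\label{linked}
Let $n\in\omega$.
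\begin{itemize}
\item[(a)] If $L_0,\ldots,L_n\in\LL_n$, then $U_n\cap L_0\cap\ldots\cap L_n\neq\emptyset$.
\item[(b)] If $\mathcal{S}$ is a family of cylinders such that every cylinder contains a member of $\mathcal{S}$, then some $L\in\LL_n$ is covered by finitely many members of $\mathcal{S}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a): Let $L_j$ be given by functions $w^j_i:I^j_i\to 2$, $i\leq n$. Choose distinct indices $j(0),\ldots,j(n)\leq n$ one after another, letting $j(i)$ be an index $j$, not chosen earlier, for which $\max I^j_i$ is the least possible. For $i<n$ we have
$$\max I^{j(i)}_i\leq\max I^{j(i+1)}_i<\min I^{j(i+1)}_{i+1}.$$
Hence the functions $w^{j(i)}_i$, $i\leq n$, have pairwise disjoint domains, all lying above $n$. Membership in $U_n$ depends only on the coordinates $0,\ldots,n$, so some $x\in U_n$ extends all these functions. This $x$ belongs to every $L_j$.

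(b): It is enough to find, for each $m\in\omega$, a function $w$ on a finite interval with minimum $m$ such that $[w]$ is covered by finitely many members of $\mathcal{S}$. Indeed, we can then do this $n+1$ times, taking $m$ above $n$ and above all the intervals already used.

Let $t_1,\ldots,t_r$ list all binary sequences of length $m$. Start with any nonempty $v_0\in 2^{<\omega}$ and pick $v_0\subseteq v_1\subseteq\ldots\subseteq v_r$ with $[{t_i}^\frown v_i]\in\mathcal{S}$ for $1\leq i\leq r$. Put $w(m+l)=v_r(l)$ for $l<|v_r|$. Then
$$[w]=\bigcup_{i=1}^r[{t_i}^\frown v_r]\subseteq\bigcup_{i=1}^r[{t_i}^\frown v_i],$$
as required.
\end{proof}

\begin{lemma}
\label{ideal}
$\I$ is a $\bS^0_4$ ideal containing all the sets $U_n$ and all $\rho$-nowhere dense sets. The family $\tau$ is a translation invariant topology and $\rho\subseteq\tau$.
\end{lemma}

\begin{proof}
Each $\varphi_n$ is monotone and satisfies $\varphi_n(A\cup B)\leq\varphi_n(A)+\varphi_n(B)$. Thus, $\I$ is closed under subsets and finite unions. By Lemma \ref{linked}(a), $\varphi_n(Q)>n$ for all $n$, so $Q\notin\I$. We have $U_m\in\I$, because $\varphi_n(U_m)=0$ for $n>m$. If $N$ is $\rho$-nowhere dense, then Lemma \ref{linked}(b), applied to the cylinders disjoint from $N$, gives $\varphi_n(N)\leq 1$ for all $n$. Hence $N\in\I$. In particular, $\I$ contains all finite sets. Since $\LL_n$ is countable, each set $\{A:\varphi_n(A)\leq k\}$ is $\bS^0_2$, so $\I$ is $\bS^0_4$.

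As $\I$ is an ideal, $\tau$ is a topology, and it is translation invariant by its definition. If $x\in V\in\rho$, then $x+(Q\setminus V)$ is covered by finitely many of the sets $U_n$. Therefore $\rho\subseteq\tau$.
\end{proof}

\begin{lemma}
\label{clopen}
If $A\in\I$ and $\zero\notin A$, then there is a $\tau$-clopen set $W$ such that $\zero\in W\subseteq Q\setminus A$ and $W$ contains a cylinder.
\end{lemma}

\begin{proof}
Fix $k$ with $\varphi_n(A)\leq k$ for all $n\geq k$. For each $n\geq k$ choose $L^n_1,\ldots,L^n_k\in\LL_n$ such that
$$W_n=U_n\cap L^n_1\cap\ldots\cap L^n_k$$
is disjoint from $A$. The sets $W_n$ are $\rho$-clopen, and they are nonempty by Lemma \ref{linked}(a). Define $W=\{\zero\}\cup\bigcup_{n\geq k}W_n$. This set is disjoint from $A$ and contains a cylinder. Its complement
$$Q\setminus W=\bigcup_{n<k}U_n\cup\bigcup_{n\geq k}(U_n\setminus W_n)$$
is $\rho$-open, so $W$ is $\tau$-closed.

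To see that $W\in\tau$, we check that $x+(Q\setminus W)\in\I$ for each $x\in W$. For $x\neq\zero$ this follows from $W\setminus\{\zero\}\in\rho\subseteq\tau$. For $x=\zero$ it holds because the sets $L^n_1,\ldots,L^n_k$ witness that $\varphi_n(Q\setminus W)\leq k$ for all $n\geq k$.
\end{proof}

In particular, $\I$ is exactly the ideal $\I_{\zero}$ of the space $(Q,\tau)$. We can now establish the topological properties of this space.

\begin{theorem}
\label{main}
$(Q,\tau)$ is a crowded homogeneous zero-dimensional Hausdorff (hence regular) nodec space, and the cylinders form a countable $\pi$-base for it. This space is selectively separable and $q^+$.
\end{theorem}

\begin{proof}
By Lemma \ref{ideal}, the space is Hausdorff and homogeneous, and cylinders are open. Given $x\in V\in\tau$, apply Lemma \ref{clopen} to $A=x+(Q\setminus V)$. Then $x+W$ is a clopen neighborhood of $x$ which is contained in $V$ and contains a cylinder. So the space is zero-dimensional and the cylinders form a $\pi$-base. Since cylinders are infinite, the space is crowded.

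Let $N$ be $\tau$-nowhere dense. Every cylinder contains a nonempty $\tau$-open set disjoint from $N$, and hence a cylinder disjoint from $N$. Thus, $N$ and all its translates are $\rho$-nowhere dense, so they belong to $\I$. It follows that $Q\setminus N\in\tau$, i.e., the space is nodec.

Let $(B_n)_{n\in\omega}$ enumerate the cylinders. If the sets $D_n$ are dense and $x_n\in D_n\cap B_n$, then $\{x_n:n\in\omega\}$ is dense. This gives selective separability.

Finally, let $x\in\overline{A}\setminus A$ and fix a partition of $A$ into finite sets. Choosing points one at a time, each from a piece not used before, we get a selector $S$ which meets every cylinder having infinite intersection with $A$. Let $V$ be an open neighborhood of $x$. The set $A\cap V$ is not closed, so it is dense in some nonempty open set $O$. Then $O\cap V$ is nonempty and contains a cylinder $B$. The set $A\cap B$ is dense in $B$, hence infinite. Therefore $S$ meets $B\subseteq V$. This shows that $x\in\overline{S}$.
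\end{proof}

Since $\I$ is $\bS^0_4$, Definition \ref{maindef} shows directly that $\tau$ is $\bP^0_5$, which already settles Question \ref{question}. To get the optimal class, we give a simpler description of $\I$ which is valid for sets with nowhere dense boundary.

\begin{theorem}
\label{upper}
The topology $\tau$ is $\bP^0_4$.
\end{theorem}

\begin{proof}
Define
$$\D=\left\{A\subseteq Q:\ \forall_{s\in 2^{<\omega}}\ \exists_{t\in 2^{<\omega},\,t\supseteq s}\ \left([t]\subseteq A\ \text{ or }\ [t]\cap A=\emptyset\right)\right\}.$$
The condition in parentheses is closed, so $\D$ is $\bP^0_3$. The family $\D$ is translation invariant. It contains every $\tau$-closed set $A$, since $[s]\setminus A$ is either empty or contains a cylinder (by Theorem \ref{main}).

Let $\mathcal{C}$ be the countable family of all finite unions of cylinders (including $\emptyset$) and put
$$\psi_n(A)=\sup\{\varphi_n(C):\ C\in\mathcal{C},\ C\subseteq A\}.$$
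For all $n,k\in\omega$ the set
$$\{A\subseteq Q:\ \psi_n(A)\leq k\}=\bigcap_{C\in\mathcal{C},\ \varphi_n(C)>k}\{A\subseteq Q:\ C\not\subseteq A\}$$
is $\bP^0_2$. Consequently,
$$\I'=\left\{A\subseteq Q:\ \exists_{k\in\omega}\ \forall_{n\geq k}\ \psi_n(A)\leq k\right\}$$
is $\bS^0_3$.

We claim that $\psi_n(A)\leq\varphi_n(A)\leq\psi_n(A)+1$ for all $A\in\D$ and $n\in\omega$. The first inequality follows from monotonicity of $\varphi_n$. For the second one, use Lemma \ref{linked}(b) to find $L\in\LL_n$ covered by finitely many cylinders, each of which is either contained in $A$ or disjoint from $A$. Let $C$ be the union of those contained in $A$. Then $C\in\mathcal{C}$ and $C\subseteq A\subseteq C\cup(Q\setminus L)$, so
$$\varphi_n(A)\leq\varphi_n(C)+\varphi_n(Q\setminus L)\leq\psi_n(A)+1.$$

By the claim, $\I\cap\D=\I'\cap\D$. Hence $A$ is $\tau$-closed if and only if
$$A\in\D\quad\text{and}\quad\forall_{x\in Q}\ \left(x\in A\ \text{ or }\ x+A\in\I'\right).$$
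This condition is $\bP^0_4$. As complementation is a homeomorphism of $\Pow(Q)$, the topology $\tau$ is $\bP^0_4$ as well.
\end{proof}

\begin{remark}
Addition in $(Q,\tau)$ is separately continuous, but no space answering Question \ref{question} is a topological group. Indeed, E. Reznichenko and O. Sipacheva \cite{RS} proved that a countable nondiscrete Hausdorff topological group has a non-closed discrete subset unless the filter of neighborhoods of its identity is rapid. Analytic filters are not rapid, and discrete subsets of crowded $T_1$ spaces are nowhere dense.
\end{remark}

\section{The lower bound}

Here we prove that the class in Theorem \ref{upper} cannot be lowered by any choice of the space. We begin with a well-known example of a complete set and include the short argument. The ordinal $\omega+1$ carries its order topology.

\begin{lemma}
\label{complete}
The set $E=\{a\in(\omega+1)^\omega:\ a(n)<\omega\text{ for all but finitely many }n\}$ is $\bS^0_3$-complete. Consequently, $E^\omega$ is $\bP^0_4$-hard.
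\end{lemma}

\begin{proof}
Clearly, $E$ is $\bS^0_3$. By Wadge's theorem, it suffices to show that it is not $\bP^0_3$. Suppose that $E=\bigcap_{k\in\omega}H_k$, where each $H_k$ is $\bS^0_2$. We construct finite sequences $t_k$ of elements of $\omega+1$, starting with $t_0=\emptyset$. The set $\{{t_k}^\frown b:b\in\omega^\omega\}$ is a copy of the Baire space contained in $H_k$. By the Baire category theorem, there is $u\in\omega^{<\omega}$ such that $H_k$ contains the closure of $\{{t_k}^\frown u^\frown b:b\in\omega^\omega\}$. This closure consists of all $a\in(\omega+1)^\omega$ extending ${t_k}^\frown u$. Put $t_{k+1}={t_k}^\frown u^\frown(\omega)$. Then $\bigcup_k t_k$ belongs to every $H_k$ but not to $E$, a contradiction.

For the last statement, write a given $\bP^0_4$ set as $\bigcap_{i\in\omega}f_i^{-1}[E]$ with $f_i$ continuous. It is the preimage of $E^\omega$ under the map $(f_i)_{i\in\omega}$.
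\end{proof}

\begin{lemma}
\label{columns}
Let $X$ be a countable crowded Hausdorff nodec space with an analytic topology, let $O\subseteq X$ be open and let $p\in O$. There are pairwise disjoint nonempty open sets $V_n\subseteq O\setminus\{p\}$, $n\in\omega$, such that:
\begin{itemize}
\item[(a)] every neighborhood of $p$ meets all but finitely many $V_n$;
\item[(b)] if $A\subseteq O\setminus\{p\}$ and $A\cap V_n$ is finite for all but finitely many $n$, then $p\notin\overline{A}$.
\end{itemize}
\end{lemma}

\begin{proof}
Take a maximal pairwise disjoint family of nonempty open subsets of $O$ whose closures omit $p$. Since $X$ is crowded and Hausdorff, every nonempty open set has a nonempty open subset whose closure omits $p$. So the union of our family is dense in $O$. In particular, the family is infinite. Enumerate it without repetitions as $(W_m)_{m\in\omega}$ and put
$$\J=\left\{S\subseteq\omega:\ \text{there is an open }V\ni p\text{ with }V\cap W_m=\emptyset\text{ for all }m\in S\right\}.$$
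This is an analytic ideal on $\omega$. By the theorem of Jalali-Naini and Talagrand, there is a partition $(J_n)_{n\in\omega}$ of $\omega$ into nonempty finite intervals such that no member of $\J$ contains infinitely many $J_n$. Let $V_n=\bigcup_{m\in J_n}W_m$. Then (a) holds and $p\notin\overline{V_n}$ for all $n$.

Let $A$ be as in (b). After removing finitely many sets $V_n$ from $A$, we may assume that $A\cap V_n$ is finite for all $n$. Any nonempty open set $G$ either misses $O$, and so misses $A$, or meets some $V_n$. In the latter case $(G\cap V_n)\setminus A$ is nonempty and open. Thus, $A$ is nowhere dense, hence closed, and $p\notin\overline{A}$.
\end{proof}

\begin{theorem}
\label{lower}
Every analytic crowded Hausdorff nodec topology on a countable set is $\bP^0_4$-hard. In particular, no crowded Hausdorff nodec topology on a countable set is $\bS^0_4$.
\end{theorem}

\begin{proof}
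Let $X$ be a space with such an analytic topology. Fix pairwise disjoint nonempty open sets $O_i$, $i\in\omega$ (they exist by Lemma \ref{columns}), and points $p_i\in O_i$. Let $(V^i_n)_{n\in\omega}$ be given by Lemma \ref{columns} for $O_i$ and $p_i$, and enumerate each $V^i_n$ without repetitions as $\{v^i_{n,m}:m\in\omega\}$. For $a=(a_i)_{i\in\omega}\in((\omega+1)^\omega)^\omega$ define
$$f(a)=\{p_i:\ i\in\omega\}\cup\{v^i_{n,m}:\ i,n,m\in\omega,\ a_i(n)\leq m\}.$$
The points $p_i$ and $v^i_{n,m}$ are pairwise distinct and each condition $a_i(n)\leq m$ is clopen. So $f$ is a continuous map into $\Pow(X)$. By Lemma \ref{complete}, it suffices to show that $f(a)$ is open if and only if $a\in E^\omega$.

The set $f(a)\cap V^i_n$ is cofinite in $V^i_n$ if $a_i(n)<\omega$, and it is empty otherwise. In both cases it is open. Hence $f(a)$ is open if and only if it is a neighborhood of each $p_i$. If $a_i\in E$, then Lemma \ref{columns}(b) applies to $A=O_i\setminus f(a)$ and gives
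$$p_i\in O_i\setminus\overline{A}\subseteq f(a).$$
If $a_i\notin E$, then $f(a)$ misses $V^i_n$ for infinitely many $n$, so it is not a neighborhood of $p_i$ by Lemma \ref{columns}(a).
\end{proof}

\begin{corollary}
The topology $\tau$ is $\bP^0_4$-complete, and $\bP^0_4$ is the least Borel class containing a crowded regular nodec topology on a countable set.
\end{corollary}

\begin{proof}
Combine Theorems \ref{main}, \ref{upper} and \ref{lower}.
\end{proof}

\begin{remark}
The class $\bS^0_4$ of the ideal $\I=\I_{\zero}$ is optimal too. Let $X$ be as in Lemma \ref{columns} and $p\in X$. Apply that lemma with $O=X$ and add $X\setminus\bigcup_nV_n$ to $V_0$. We get a partition of $X$ into infinite pieces such that $\I_p$ contains every set having finite intersection with almost all pieces. In other words, $\I_p$ contains an isomorphic copy of $\fin\otimes\fin$. By results of G. Debs and J. Saint Raymond \cite[Theorems 7.5 and 9.1]{DSR}, such an ideal is not $\bP^0_4$.
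\end{remark}

\section{The remaining combinations}

In this section we show that neither of the two properties in Question \ref{question} implies the other for crowded regular nodec spaces with Borel topologies.

Let $Y$ be the countable set of all continuous functions from $2^\omega$ to $2$. Let $P$ be the set of all finite partial functions from $2^\omega$ to $2$, with its natural standard Borel structure (list the domain in increasing lexicographic order). The sets
$$B_s=\{y\in Y:\ s\subseteq y\},\qquad s\in P,$$
are infinite and form a base of the topology of pointwise convergence on $Y$. The map $s\mapsto B_s$ is Borel.

For $y\in Y$ and $m\geq 1$, say that a finite set $F\subseteq Y$ is $(y,m)$-large if for all $z_1,\ldots,z_m\in 2^\omega$ some member of $F$ agrees with $y$ at $z_1,\ldots,z_m$. The set of tuples on which a given member of $Y$ agrees with $y$ is open in the compact space $(2^\omega)^m$. Therefore, for $A\subseteq Y$,
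\begin{equation}
\label{closureY}
y\in\overline{A}\ \Longleftrightarrow\ A\text{ has a }(y,m)\text{-large subset for every }m\geq 1.
\end{equation}

Items (a)--(c) of the next lemma are essentially known (cf. \cite{TU2}, \cite{CU} and \cite{MU}), and we prove them for completeness. Item (d) is what will make our topologies Borel rather than just analytic.

\begin{lemma}
\label{Y}
The space $Y$ has the following properties.
\begin{itemize}
\item[(a)] $Y$ is selectively separable.
\item[(b)] There is a dense set $A\neq Y$ with a partition into finite sets all of whose selectors are nowhere dense.
\item[(c)] The ideal $\nwd(Y)$ is Borel.
\item[(d)] For each $A\subseteq Y$, the set $\{s\in P:A\cap B_s\in\nwd(Y)\}$ has only countably many $\subseteq$-minimal elements.
\end{itemize}
\end{lemma}

\begin{proof}
(a): Let $(y_n,m_n)_{n\in\omega}$ enumerate $Y\times(\omega\setminus\{0\})$. Given dense sets $D_n$, choose $(y_n,m_n)$-large sets $F_n\subseteq D_n$. Their union is dense by \eqref{closureY}.

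(b): Let $A_n$ consist of all functions $z\mapsto g(z|n)+z(n)\bmod 2$, where $g:2^n\to 2$. These finite sets are pairwise disjoint, since $n$ is the last coordinate on which a member of $A_n$ depends. The set $A=\bigcup_nA_n$ contains no constant function. It is dense, because $A_n$ meets $B_s$ as soon as the sequences $z|n$, for $z\in\dom(s)$, are distinct.

Let $S\subseteq\{y_n:n\in\omega\}$, where $y_n\in A_n$, and let $s\in P$. Take $t\in 2^{<\omega}$ which is not an initial segment of any element of $\dom(s)$. Choosing the values $z(n)$ recursively, we find $z\in 2^\omega$ extending $t$ such that $y_n(z)=0$ for all $n\geq|t|$. Then $B_{s\cup\{(z,1)\}}$ is a nonempty open subset of $B_s$ having finite intersection with $S$. So $S$ is nowhere dense.

(c): By \eqref{closureY}, the map $A\mapsto\overline{A}$ is Borel. A set $A$ is not nowhere dense if and only if $B_s\subseteq\overline{A}$ for some $s\in P$. On the other hand, since $Y$ is countable, $A$ is nowhere dense if and only if there is $(s_j)\in P^\omega$ such that $\bigcup_jB_{s_j}$ is dense and disjoint from $A$. Both conditions are analytic, so Souslin's theorem applies.

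(d): Suppose otherwise. Apply the $\Delta$-system lemma to the minimal elements, viewed as finite subsets of $2^\omega\times 2$. We get $r\in P$ and minimal elements $s_j\supsetneq r$, $j\in\omega$, such that the sets $s_j\setminus r$ are pairwise disjoint. Let $u\in P$ extend $r$. Each pair $(z,1-u(z))$, for $z\in\dom(u)$, belongs to at most one $s_j$. So $u\cup s_j$ is a function for some $j$. Then $B_{u\cup s_j}$ is a nonempty open subset of $B_u$ in which $A$ is nowhere dense. As $u$ was arbitrary, $A\cap B_r\in\nwd(Y)$. This contradicts the minimality of $s_0$.
\end{proof}

The following definition is a variant of the construction from \cite{TU2}.

\begin{definition}
\label{second}
Let $T\in\{1,\omega\}$ and $X_T=Y\times T$. For $A\subseteq X_T$ put
$$A^\sharp=\left\{y\in Y:\ |\{t\in T:(y,t)\in A\}|=|T|\right\},$$
and let $\N=\{A\subseteq X_T:A^\sharp\in\nwd(Y)\}$. Fix a homeomorphism $z\mapsto(M_z,N_z)$ of $2^\omega$ onto $\Pow(X_T)\times\Pow(X_T)$ and define
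$$G^1_z=\begin{cases}
\left((B_{\{(z,1)\}}\times T)\setminus N_z\right)\cup M_z & \text{if }M_z\cup N_z\in\N,\\
B_{\{(z,1)\}}\times T & \text{otherwise,}
\end{cases}$$
and $G^0_z=X_T\setminus G^1_z$. We equip $X_T$ with the topology generated by all the sets $G^0_z$ and $G^1_z$. It has a base consisting of the clopen sets
$$G_s=\bigcap_{z\in\dom(s)}G^{s(z)}_z,\qquad s\in P,$$
where $G_\emptyset=X_T$.
\end{definition}

\begin{proposition}
\label{XT}
For $T\in\{1,\omega\}$, the space $X_T$ is crowded, regular and nodec, and its topology is Borel. Moreover, for every $A\subseteq X_T$:
\begin{itemize}
\item[(a)] a point $x\notin A$ lies outside $\overline{A}$ if and only if there is $s\in P$ with $x\in G_s$ and $A^\sharp\cap B_s\in\nwd(Y)$;
\item[(b)] $A$ is dense in $X_T$ if and only if $A^\sharp$ is dense in $Y$.
\end{itemize}
\end{proposition}

\begin{proof}
The map $A\mapsto A^\sharp$ is Borel and preserves finite unions, and $(A\cap(B\times T))^\sharp=A^\sharp\cap B$ for $B\subseteq Y$. So $\N$ is an ideal, and it is Borel by Lemma \ref{Y}(c). The symmetric difference of $G_s$ and $B_s\times T$ belongs to $\N$. Hence
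\begin{equation}
\label{transfer}
A\cap G_s\in\N\ \Longleftrightarrow\ A^\sharp\cap B_s\in\nwd(Y).
\end{equation}
In particular, $G_s\notin\N$ for all $s\in P$, so $X_T$ is crowded.

If $N\in\N$ and $x\notin N$, take $z$ with $(M_z,N_z)=(\{x\},N)$. Then $G^1_z$ is a neighborhood of $x$ disjoint from $N$. Thus, all members of $\N$ are closed. In particular, $X_T$ is $T_1$, and it is regular because it has a base of clopen sets.

(a): If $x\notin\overline{A}$, take $G_s\ni x$ disjoint from $A$ and use \eqref{transfer}. Conversely, if $s$ is as in (a), then $A\cap G_s\in\N$ is closed, so $G_s\setminus A$ is a neighborhood of $x$.

(b): If $A^\sharp$ is dense, then $A$ meets every $G_s$ by \eqref{transfer}. If $A^\sharp\cap B_s=\emptyset$ for some $s$, then $A\cap G_s\in\N$, so $G_s\setminus A$ is open and nonempty.

Next, let $A$ be nowhere dense in $X_T$ and let $s\in P$. There is $u\in P$ with $G_u\subseteq G_s\setminus A$. As $G_u\cap G_s\neq\emptyset$, the union $s\cup u$ is a function, and $A^\sharp\cap B_{s\cup u}\in\nwd(Y)$ by \eqref{transfer}. Since $s$ was arbitrary, $A^\sharp\in\nwd(Y)$. So $A\in\N$ and $A$ is closed. This shows that $X_T$ is nodec.

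It remains to prove that the topology is Borel. Let $R$ be the set of all pairs $(A,s)\in\Pow(X_T)\times P$ such that $s$ is $\subseteq$-minimal with $A^\sharp\cap B_s\in\nwd(Y)$. Minimality involves only the finitely many restrictions of $s$, so $R$ is Borel by Lemma \ref{Y}(c). Its sections $R_A$ are countable by Lemma \ref{Y}(d). For each $x\in X_T$ the set $\{s\in P:x\in G_s\}$ is Borel, because $\N$ is. By the Lusin--Novikov theorem,
$$\mathcal{A}_x=\left\{A\subseteq X_T:\ \exists_{s\in P}\ \left((A,s)\in R\ \text{ and }\ x\in G_s\right)\right\}$$
is Borel. Passing to a restriction of $s$ can only enlarge $G_s$, so in (a) we may require that $(A,s)\in R$. Hence $A$ is closed if and only if for every $x\in X_T$ we have $x\in A$ or $A\in\mathcal{A}_x$. This is a Borel condition.
\end{proof}

\begin{theorem}
\label{all}
Each of the following is a countable crowded regular nodec space with a Borel topology:
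\begin{itemize}
\item[(a)] $(Q,\tau)$, which is selectively separable and $q^+$;
\item[(b)] $X_1$, which is selectively separable and not $q^+$;
\item[(c)] $X_\omega$, which is $q^+$ and not selectively separable;
\item[(d)] the topological sum of $X_1$ and $X_\omega$, which has neither property.
\end{itemize}
\end{theorem}

\begin{proof}
(a): This is contained in Theorems \ref{main} and \ref{upper}.

The other three spaces are crowded, regular, nodec and Borel by Proposition \ref{XT}, since these properties are preserved by finite topological sums.

(b): Identify $X_1$ with $Y$ as a set, so that $A^\sharp=A$. By Proposition \ref{XT}(b), the two spaces have the same dense sets. Hence $X_1$ is selectively separable by Lemma \ref{Y}(a). Take $A$ and its partition from Lemma \ref{Y}(b) and pick $x\notin A$. In $X_1$ the point $x$ belongs to $\overline{A}$, while every selector is closed by Proposition \ref{XT}(a) with $s=\emptyset$. So $X_1$ is not $q^+$.

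(c): Enumerate $Y$ without repetitions as $\{y_m:m\in\omega\}$. The sets $D_n=\{y_m:m\geq n\}\times\omega$ are dense in $X_\omega$ by Proposition \ref{XT}(b). If $F_n\subseteq D_n$ are finite, then $(\bigcup_nF_n)^\sharp=\emptyset$, so $\bigcup_nF_n$ is not dense. Thus, $X_\omega$ is not selectively separable.

Now let $x\in\overline{A}\setminus A$ and fix a partition of $A$ into finite sets. By Proposition \ref{XT}(a), $A^\sharp\neq\emptyset$. Let $(e_j)_{j\in\omega}$ list $A^\sharp$ with each element repeated infinitely often. Every set $A\cap(\{e_j\}\times\omega)$ is infinite, so we can recursively choose $x_j\in A\cap(\{e_j\}\times\omega)$ from a piece of the partition not used before. The selector $S=\{x_j:j\in\omega\}$ satisfies $S^\sharp=A^\sharp$. Hence $x\in\overline{S}$ by Proposition \ref{XT}(a).

(d): Both properties are inherited by clopen subspaces, so this follows from (b) and (c).
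\end{proof}

\end{document}
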